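\documentstyle[prl,aps]{revtex}

\begin{document}
\draft
\title{Hoop stress and the depth of the pressure dip under conical and
wedge-shaped sand piles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sand poured from a localized source shows a central pressure dip of about
$50\%$ under a cone, but only $15\%$ under a wedge. We relate the two dips
for every local, scale-free stress law, linear or not, by which a pile may
record its construction. For concave profiles, the cone dip is at most $5/4$
of the wedge dip unless the hoop stress exceeds the radial stress, on
average, in the core of the cone. The factor $5/4$ is optimal. The measured
dips therefore require a large hoop excess. Conversely, for friction angles
of at least $30^\circ$, exact Coulomb-stable solutions show that a single law
can combine any wedge dip up to $80\%$ with any deeper cone dip short of
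$100\%$. With two parameters they match the four measured central and peak
pressures. In a limiting solution the pressure at the center of the cone
vanishes, which is impossible for a self-similar wedge.
\end{abstract}

\twocolumn

Force balance does not determine the stresses in a heap of cohesionless
grains. The missing information lies in the packing, and hence in the way the
heap was built. Vanel {\it et al.}\cite{vanel} showed this directly. Sand
poured from a funnel gave a pressure minimum below the apex, as in earlier
measurements\cite{smid,brockbank}, while the same sand rained from a sieve
gave none. They also found a strong effect of geometry. The central pressure
lay about $50\%$ below the maximum for a cone, and $15\%$ below it for a
wedge. They left this difference unexplained.

Our aim is to find what a given construction history allows in the two
geometries. There are two questions:\newline
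\indent 1. How does the dip under a wedge limit the dip under a cone built in
the same way?\newline
\indent 2. Can one law give both observed dips without violating Coulomb's
condition?

The closest earlier work is that of Wittmer, Claudin, Cates and
Bouchaud\cite{bcc,wittmer,wittmer2,cates}, whose framework we adopt. They
represent the history by a local relation among the stresses, fixed at
burial. A cone needs a second relation, for the hoop stress. They solved
linear laws exactly for the wedge and numerically for the cone, and found
that the hoop relations they tried made little difference. Their fixed
principal axes law fits the cone data, and has also been solved analytically
for the cone\cite{pipat1}. It does not account for the weak dip under wedges,
for which a different law has been proposed\cite{pipat2}.

Other studies have constructed families of statically admissible
fields\cite{didwania,michalowski,angelillo}, or have obtained dips
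numerically from particular elastic or elastoplastic
models\cite{atman,ai,zheng}. We know of no relation between the two dips that
holds independently of the form of the law. Here we derive such a relation.
It identifies the hoop stress as the quantity that allows a cone to have a
much deeper dip than a wedge.

We first fix the setting. The pile has uniform density, and its slope equals
the friction angle $\phi$. Put $s=\sin\phi$, $c=\cos\phi$ and $t=\tan\phi$,
and choose units with $\rho g=1$. Let $z$ be the depth below the apex and $r$
the distance from the axis of the cone or the midplane of the wedge. As in
Ref.~\cite{wittmer2}, the stresses are self-similar throughout the pile:
\[
(\sigma_{rr},\sigma_{rz},\sigma_{zz},\sigma_{\theta\theta})=z\,(a,b,p,h),
\]
where $a,b,p,h$ depend on $\xi=r/z\in[0,1/t]$. Compression is positive. At
the base of a pile of height $H$ and radius $R$, $p$ is the pressure in units
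of $\rho gH$, and $t\xi=r/R$. We take $a,b,p$ to be Lipschitz, so that kinks
are allowed, and $a,p>0$ below the surface unless stated otherwise. Force
balance reads
\begin{eqnarray}
&&a'=w+n(h-a)/\xi,\qquad w\equiv\xi b'-b, \label{rad}\\
&&b'+nb/\xi=1-p+\xi p', \label{ver}
\end{eqnarray}
with $b(0)=0$. Here $n=0$ for the wedge and $n=1$ for the cone. In the wedge,
$h$ denotes the normal stress along the ridge.

A stress is {\em stable} if its largest principal value is at most
$K=(1+s)/(1-s)$ times its smallest. This is Coulomb's condition. Nonnegative
combinations of stable stresses are stable, because the largest eigenvalue is
convex and the smallest is concave. We regard $\Sigma=(a,b,p)$ as a symmetric
$2\times2$ matrix with eigenvalues $\sigma_-\le\sigma_+$. Stability then
means
\begin{equation}
\sigma_+\le K\sigma_-,\qquad \sigma_+/K\le h\le K\sigma_- . \label{coul}
\end{equation}
The free surface is at incipient slip\cite{wittmer2}. That is, as
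$D\equiv1-t\xi$ tends to zero,
\begin{equation}
\Sigma/D\to\Sigma_1\equiv(c^2,\;sc,\;1+s^2). \label{surf}
\end{equation}
The eigenvalues of $\Sigma_1$ are $1\pm s$. At the surface, $U\equiv b/p$
tends to $U_0=sc/(1+s^2)$ and $a/p$ tends to $\eta_0=c^2/(1+s^2)$.

The history enters through the general local, scale-free law of
Ref.~\cite{wittmer2},
\begin{equation}
a=p\,C(U). \label{law}
\end{equation}
The function $C$ is continuous and otherwise arbitrary. We take ``built in
the same way'' to mean that the wedge and the cone share $C$.

For either pile let $p_0=p(0)$ and $a_0=a(0)$, and let $P$ be the maximum of
$p$, first reached at $\xi_m$. The dip is $\delta=1-p_0/P$, written
$\delta_w$ for the wedge and $\delta_c$ for the cone. For the cone we also
define $U_m=U(\xi_m)$ and the {\em hoop excess}
\begin{equation}
J=\int_0^{\xi_m}\left(\frac{\sigma_{\theta\theta}}{\sigma_{rr}}-1\right)
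\frac{d\xi}{\xi}. \label{J}
\end{equation}
The integrand is bounded, by Eq.~(\ref{rad}). We prove two results.

{\em The bound:} Let a wedge and a cone share $C$. Suppose that $p$ is
concave on $[0,1/t]$ in the wedge and on $[0,\xi_m]$ in the cone, and that
$0\le U_m\le U_0$. Then, whatever determines the hoop stress,
\begin{equation}
1-\delta_c\;\ge\;e^{-J}\,\frac{1-\delta_w}{1+\delta_w/4}. \label{main}
\end{equation}
In particular,
\begin{equation}
J\le0\quad\Longrightarrow\quad
\delta_c\le\frac{5\delta_w}{4+\delta_w}\le\frac54\,\delta_w . \label{54}
\end{equation}
No smaller constant can replace $5/4$, even for stable piles. The hypotheses
on $p$ and $U_m$ can be checked from the basal pressures alone. Concavity
allows a V-shaped dip; rounded dips are treated near the end.

{\em The converse:} Let $\phi\ge30^\circ$, $0\le\delta_w\le2s/(1+s^2)$ and
$\delta_w\le\delta_c<1$. There are a linear function $C$ and a continuous,
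piecewise linear function $G$ such that the law $a=pC(U)$, $h=pG(U)$ has a
stable wedge solution with dip $\delta_w$ and a stable cone solution with dip
$\delta_c$. Both pressure profiles are concave.

We prove Eq.~(\ref{main}) first. The wedge profile limits how far $C$ can
fall below $C(0)$, and this in turn limits the dip in the cone.

{\em The wedge estimate:} For $n=0$, Eqs.~(\ref{rad}) and (\ref{ver})
integrate to
\begin{eqnarray}
b(\xi)&=&(1-p_0)\xi+\int_0^\xi(2y-\xi)\,p'(y)\,dy,\nonumber\\
a(\xi)&=&a_0+\int_0^\xi y(3y-2\xi)\,p'(y)\,dy. \label{aw}
\end{eqnarray}
It follows that $a''=\xi^2p''$ as distributions. Put $\Delta=P-p_0$, and
split the integral in Eq.~(\ref{aw}) into the parts where $p$ rises and where
it falls.

On the rising part, $p'$ is nonnegative and nonincreasing. It is therefore a
positive superposition of indicator functions of intervals $[0,\ell]$. Each
of these contributes $\ell$ to $\Delta$. It contributes $-\ell^2(\xi-\ell)$
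to the integral if $\ell<\xi$, and zero otherwise. Since
$\ell(\xi-\ell)\le\xi^2/4$, the rising part contributes at least
$-\xi^2\Delta/4$. On the falling part, $p'\le0$ and $y(3y-2\xi)\le\xi^2$, so
the contribution is at least $-\xi^2[P-p(\xi)]$. Hence
\begin{equation}
a\ge a_0-\xi^2\,(P+\Delta/4-p). \label{alow}
\end{equation}

Define $k=a_0/(P+\Delta/4)$ and $f=a-kp$. Equation~(\ref{alow}) gives
\[
f\ge(k-\xi^2)(P+\Delta/4-p),
\]
so $f\ge0$ for $\xi\le\sqrt k$. On the remaining interval $[\sqrt k,1/t]$, if
there is one, $f''=(\xi^2-k)p''\le0$. There $f$ is concave, nonnegative at
the left end and zero at the right end. Thus $a\ge kp$ throughout the wedge.
The ratio $U$ passes continuously from $0$ to $U_0$ across the wedge, and
$C(0)=a_0/p_0$. We conclude that
\begin{equation}
\frac{C(U)}{C(0)}\ge\frac{k}{C(0)}=\frac{1-\delta_w}{1+\delta_w/4},
\qquad 0\le U\le U_0. \label{Cmin}
\end{equation}

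{\em The cone estimate:} For $n=1$, Eq.~(\ref{ver}) gives
\begin{eqnarray}
\frac b\xi&=&\frac{1-p_0}{2}
+\int_0^\xi\frac{3y^2-\xi^2}{2\xi^2}\,p'(y)\,dy, \label{bc}\\
w&=&\xi^2\left(\frac b\xi\right)'
=\frac3\xi\int_0^\xi y^2\,[p'(\xi)-p'(y)]\,dy. \label{wc}
\end{eqnarray}
Concavity makes $w\le0$ on $[0,\xi_m]$. Dividing Eq.~(\ref{rad}) by $a$ and
integrating, we obtain $a(\xi_m)\le e^Ja_0$. By Eq.~(\ref{law}), this is
\begin{equation}
1-\delta_c\ge e^{-J}\,C(U_m)/C(0). \label{cone}
\end{equation}
Equations~(\ref{Cmin}) and (\ref{cone}) prove Eq.~(\ref{main}). We show that
$5/4$ is optimal after constructing the exact solutions needed for the
converse.

{\em Exact wedges:} Write $x_+=\max(x,0)$. Substitution shows that
\begin{equation}
\Sigma=D\Sigma_1-\sum_i m_i\,(y_i-\xi)_+\,(y_i^2,\;y_i,\;1) \label{kinks}
\end{equation}
solves Eqs.~(\ref{rad}) and (\ref{ver}) with $n=0$, for any kink positions
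$0<y_i<1/t$. The condition $b(0)=0$ becomes $\sum m_iy_i^2=sc$.

A single kink at $y$ gives the known solution for a linear
law\cite{wittmer2}. Inside the kink $a=c^2(1-ty)$ is constant, and $p$ is
linear with $p_0=1+s^2-sc/y$. As $y$ decreases from $\sqrt{\eta_0}$ to $U_0$,
the ratio $\eta=a_0/p_0$ increases from $\eta_0$ to infinity. The peak
pressure is $a_0/\eta_0$, so
\begin{equation}
\delta_w=1-\eta_0/\eta,\qquad C(U)=\eta-(\eta-\eta_0)U/U_0. \label{osl}
\end{equation}
The stress is a nonnegative combination of $\Sigma_1$ and
$\Sigma_0\equiv(\eta,0,1)$, and every such combination obeys this law. The
range $0\le\delta_w\le2s/(1+s^2)$ corresponds to $\eta_0\le\eta\le K$. Since
$\eta_0>1/K$, all these combinations satisfy $\sigma_+\le K\sigma_-$. We now
fix $\eta$ by the prescribed $\delta_w$.

{\em Exact cones:} On the flank of the cone we take
\begin{equation}
\Sigma=D\Sigma_1+\frac{D^2}{\xi}(\beta\Sigma_0-\alpha\Sigma_1),
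\qquad h=h_1D, \label{flank}
\end{equation}
with constants $\alpha,\beta,h_1$. In terms of the divergence in the $(r,z)$
plane, force balance is $\nabla\cdot(rz\Sigma)=(\sigma_{\theta\theta},r)$.
With $d=z-tr$ we have
$rz\Sigma=rd\,\Sigma_1+d^2(\beta\Sigma_0-\alpha\Sigma_1)$. Also
$\Sigma_1\nabla d=(0,1)$ and $\Sigma_0\nabla d=(-\eta t,1)$. Therefore
\[
\nabla\cdot(rz\Sigma)=
\left([c^2-2\eta t\beta]\,d,\;\;r+[sc-2\alpha+2\beta]\,d\right),
\]
and Eq.~(\ref{flank}) is an exact solution provided that
\begin{equation}
\alpha-\beta=sc/2,\qquad h_1=c^2-2\eta t\beta. \label{ab}
\end{equation}

Choose a central pressure $0\le p_0<1$ for the cone, put $q=1-p_0$, and set
\begin{equation}
\alpha=\frac{sc}{2q},\qquad\beta=\alpha p_0,\qquad
h_1=c^2-\frac{\eta s^2p_0}{q}. \label{par}
\end{equation}
Introduce the three stress states $(\Sigma;h)$
\[
A=(\Sigma_0;\eta),\quad M=(\Sigma_1+p_0\Sigma_0;2h_1),\quad
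F=(\Sigma_1;h_1).
\]
In terms of $\tau=\alpha D/\xi$, which decreases outward, the flank solution
is $D[\tau M+(1-2\tau)F]$. We use it for $\tau\le1/2$. This means
$\xi\ge\xi_1$, where
\[
\xi_1=\frac{sc}{q+s^2},\qquad D_1\equiv D(\xi_1)=\frac{q}{q+s^2}.
\]
In the core, $0\le\xi\le\xi_1$, we interpolate linearly between $p_0A$ on the
axis and the flank value $D_1M/2$ at $\xi_1$.

The core is also in equilibrium. There $b=q\xi/2$, because
$scD_1/2=q\xi_1/2$, and $p-\xi p'=p_0$. Hence Eq.~(\ref{ver}) holds. Since
$w=0$ and $a$ is linear, Eq.~(\ref{rad}) requires $h=2a-a_0$. This is true on
the axis. It is true at $\xi_1$ because
$D_1(c^2+\eta p_0)-\eta p_0=h_1D_1$. By linearity it is true in between.

With $S=r/R$, the pressure on the flank is
\begin{equation}
p=(1+s^2)(1-S)-B\,\frac{(1-S)^2}{S},\quad B=\frac{s^2(q+s^2)}{2q},
\label{profile}
\end{equation}
which is concave. On the flank $b/\xi=2q\tau(1-\tau)$, which is stationary at
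$\tau=1/2$. Thus $b'$ is continuous at $\xi_1$, and by Eq.~(\ref{ver}) so is
$p'$. The core profile is the tangent to Eq.~(\ref{profile}) at $\xi_1$, and
the whole profile is concave.

{\em Stability and range of dips:} Let $s\ge1/2$ and
\begin{equation}
0\le p_0\le p_*\equiv\frac{1-s}{1-s+\eta s}. \label{range}
\end{equation}
This range is equivalent to $1-s\le h_1\le c^2$, and it implies
$\eta p_0\le(1-s)/s\le1$. Every stress in the cone is a nonnegative
combination of $A$, $M$ and $F$. It is therefore enough to check the hoop
condition in Eq.~(\ref{coul}) for these three states. For $A$ and $F$ the
hoop stress lies between $\sigma_-$ and $\sigma_+$. For $M$ we have
$\sigma_-\ge1-s$ and $\sigma_+\le1+s+p_0\max(1,\eta)\le2+s$, so
\[
\frac{\sigma_+}{K}\le2(1-s)\le2h_1\le2c^2\le1+s\le K\sigma_- .
\]
The cone is thus stable everywhere.

For $p_0>0$, the values of $U$ at $A$, $M$ and $F$ increase strictly from $0$
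to $U_0$. Let $G(U)$ interpolate linearly between the three corresponding
values of $h/p$. On combinations of two fixed states, $h/p$ is an affine
function of $U$. Hence the cone obeys $h=pG(U)$, as well as the law $C$ of
Eq.~(\ref{osl}). We assign the same $G$ to the wedge, where $h$ does not
affect force balance. Each stress in the wedge is then a nonnegative
combination of $A$, $M$ and $F$, so the wedge is stable too.

It remains to find the range of $\delta_c$. It depends continuously on $p_0$
and equals $1$ at $p_0=0$. At $p_0=p_*$ we have $h_1=1-s$. From $\eta\ge1/K$
and $s\ge1/2$ we get
\[
\eta p_*\ge\frac{1-s}{1+2s}\ge(1-s)^2=2h_1-c^2 .
\]
So $h\le a$ at $M$. The same holds at $A$ and $F$, and therefore $J\le0$.
Since $C\ge\eta_0=(1-\delta_w)C(0)$ on $[0,U_0]$, Eq.~(\ref{cone}) gives
$\delta_c\le\delta_w$ at $p_*$. Every $\delta_c$ in $[\delta_w,1)$ is
therefore attained for some $p_0\in(0,p_*]$. This proves the converse.

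{\em The complete dip:} At $p_0=0$ the hoop stress is no longer a function of
$U$ and $p$, but the field is still a stable equilibrium. Its pressure rises
linearly from zero over a finite part of the base, $r/R\le s^2/(1+s^2)$.
Edwards and Oakeshott\cite{edwards} obtained a vanishing central pressure
from a model of nested arches, whose mechanical difficulties are discussed in
Ref.~\cite{wittmer2}. The present field achieves it with all forces balanced.

No stable self-similar wedge can do so, whatever its law. This follows from
Coulomb's classical sliding-block argument\cite{terzaghi}. Cut the half wedge
by a plane rising from the midplane at depth $z$, at an angle $\psi>\phi$ to
the horizontal. The block above the cut weighs $z^2/[2(\tan\psi+t)]$, and it
receives a horizontal thrust $a_0z^2/2$ across the midplane. It slides unless
$a_0\ge\tan(\psi-\phi)/(\tan\psi+t)$. Maximizing over $\psi$ and using
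$p_0\ge a_0/K$, we find
\begin{equation}
a_0\ge\frac{c^2}{(1+\sqrt2\,s)^2},\qquad
p_0\ge\left(\frac{1-s}{1+\sqrt2\,s}\right)^2>0. \label{floor}
\end{equation}

{\em Optimality of $5/4$:} Here $\phi$ is arbitrary. In Eq.~(\ref{kinks})
take kinks at $y/2$ and $y$, with strengths $2\Delta/y$ and $(1+s^2)t$. The
pressure rises by $\Delta$ on $[0,y/2]$, stays constant up to $y$, and then
falls linearly. The condition $b(0)=0$ reads $(1+s^2)ty^2+\Delta y/2=sc$, so
$y^2=\eta_0+O(\Delta)$. For small $\Delta$, $U$ increases strictly from $0$
to $U_0$ on $[0,y]$, and the field defines a piecewise linear law $C$.
Equation~(\ref{aw}) gives $\eta_0P=a(y)=a_0-y^2\Delta/4$. Hence
\begin{equation}
\frac{C(U_0)}{C(0)}=\frac{1-\delta_w}{1+y^2\delta_w/(4\eta_0)}
=1-\frac54\delta_w+O(\delta_w^2). \label{sharp}
\end{equation}

For the cone take Eqs.~(\ref{flank}) and (\ref{ab}) with $\beta=0$. In terms
of $x=scD/\xi$, this flank has $\Sigma=D(1-x/2)\Sigma_1$, $h=c^2D$ and
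\[
p=\hat p(x)\equiv\frac{(1+s^2)\,x(2-x)}{2(x+s^2)} .
\]
The function $\hat p$ increases up to the positive root $x_*$ of
$x^2=2s^2(1-x)$, where it equals $(1+s^2)(1-x_*)$. Join the flank at some
$x<x_*$ to a core in which $p$ and $b$ are linear. Equation~(\ref{ver}) and
the continuity of $b$ give $p_0=(1-x)^2$. As $x$ goes from $0$ to $x_*$, the
ratio $p_0/\hat p$ decreases from infinity to $(1-x_*)/(1+s^2)<1$. For small
$\Delta$ we can therefore choose $x$ so that this ratio equals
$C(U_0)/C(0)$. The junction is then the pressure maximum, and $U$ rises from
$0$ to $U_0$ across the core.

In the core set $a=pC(U)$ and $h=(\xi a)'$, which solves Eq.~(\ref{rad}).
Since $w=0$ there and $a(\xi_m)=a_0$, we have $J=0$. By Eq.~(\ref{sharp}),
$\delta_c/\delta_w\to5/4$ as $\Delta\to0$.

These piles are stable for small $\Delta$. In the wedge take $h=a$. Its
states at $\xi=0$ and $y/2$ tend to states with $a/p=\eta_0$ and $U=0$ or
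$U_0/2$, for which $\sigma_+<K\sigma_-$. Its other states are nonnegative
combinations of these two and $\Sigma_1$. In the cone, every $\Sigma$ is a
multiple of one found in the wedge, so only the hoop condition remains. On
the flank it reduces to $x\le2s$, which holds because $x_*<\sqrt2\,s$. In the
core $p'$ and $C'$ are $O(\Delta)$, so $h/a\to1$ uniformly. This suffices,
because $\sigma_+/K<a<K\sigma_-$ for all states with $a/p=\eta_0$ and
$0\le U\le U_0$.

{\em Comparison with experiment:} We use the values quoted in
Ref.~\cite{vanel} for localized sources, with $\phi=32^\circ$
(Table~\ref{tab}). We have not tested concavity against the raw data. For a
concave core, Eqs.~(\ref{bc}) and (\ref{wc}) give
$(1-P)/2\le b/\xi\le(1-p_0)/2$. With $\xi_m=0.48$, this yields
$0<U_m\le0.28$, below $U_0=0.35$ as required.

For $\delta_w=0.15$, Eq.~(\ref{54}) allows a cone dip of at most about $18\%$
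when $J\le0$. The observed $50\%$ requires
\begin{equation}
J\ge\ln\frac{0.85}{0.5\times1.0375}\simeq0.49 .
\end{equation}
Two customary choices set $\sigma_{\theta\theta}$ equal to $\sigma_{rr}$ or
to the smaller principal stress in the $(r,z)$ plane. Both give $J\le0$. With
either choice, no function $C$, however nonlinear, can produce the two
measured dips with concave profiles.

The exact solutions do produce them. The value $\delta_w=0.15$ fixes
$\eta=0.66$, and the central pressure $p_0=0.3$ of the cone fixes $B=0.197$
and $h_1=0.64$. This lies within the stable range, since $p_*=0.57$. The
maximum of Eq.~(\ref{profile}) is
\[
P=\left(\sqrt{1+s^2+B}-\sqrt B\right)^2
\quad\mbox{at}\quad S^2=\frac{B}{1+s^2+B}.
\]
All four pressures in Table~\ref{tab} agree to within $0.03\rho gH$. The peak
pressure of the cone varies little with $p_0$, so its agreement is only a
consistency check. The maxima lie farther out than observed, especially for
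the wedge.

\begin{table}
\caption{Approximate measured values from Ref.~\protect\cite{vanel}, and the
exact solutions for one law at $\phi=32^\circ$. Pressures are in units of
$\rho gH$. Asterisks mark the two inputs.}
\label{tab}
\begin{tabular}{lcccc}
 & $p_0$ & $P$ & dip & $r/R$ at maximum\\
\hline
Wedge, measured & 0.65 & 0.75 & 15\% & 0.25\\
Wedge, exact & 0.62 & 0.73 & 15\%$^*$ & 0.43\\
Cone, measured & 0.3 & 0.6 & 50\% & 0.3\\
Cone, exact & 0.30$^*$ & 0.60 & 50\% & 0.36\\
\end{tabular}
\end{table}

In this solution $\sigma_{\theta\theta}/\sigma_{rr}$ is largest in the state
$M$, at $r/R=0.29$, where it reaches $1.39$. The hoop stress there is close
to the mean of the other two principal stresses, so no extreme state is
needed. The excess could be sought with vertical sensors buried in the cone.

{\em Rounded dips:} One may ask how much depends on concavity near the
center. Suppose only that the wedge profile rises to its maximum and then
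falls, and that it is concave for $\xi\ge\sqrt k$, where now
$k=a_0/(P+\Delta/3)$. The kernel in Eq.~(\ref{aw}) is at least $-\xi^2/3$, so
Eqs.~(\ref{alow}) and (\ref{Cmin}) hold with $1/3$ in place of $1/4$. Suppose
also that the cone profile is merely nondecreasing on $[0,\xi_m]$, with
$h\le a$ there and $0\le U_m\le U_0$. Equations~(\ref{rad}) and (\ref{wc})
give $a'\le\xi^2p'$. For the cone we then have
$kP\le C(0)p_0+\xi_m^2(P-p_0)$, or
\begin{equation}
\delta_c\left(1-\frac{\xi_m^2}{C(0)}\right)\le\frac{4\delta_w}{3+\delta_w}.
\label{round}
\end{equation}
The quoted data would then require $C(0)\le0.373$, and so a thrust
$a_0\le0.243$ in the wedge. By Eq.~(\ref{floor}), the wedge collapses for
$a_0$ below about $0.235$. Under these weaker hypotheses, a hoop excess can
be avoided only if the wedge is within a few percent of collapse.

In summary, under a common local law and for concave profiles, a cone dip
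more than $5/4$ times the wedge dip implies that the hoop stress exceeds the
radial stress in the core. Such an excess is compatible with Coulomb's
condition, and it can deepen the cone dip toward $100\%$ while the pressure
under the wedge stays fixed. These conclusions assume self-similarity in the
bulk, which is stronger than the measured collapse of the basal
profiles\cite{cates} and has been questioned near the base\cite{hentschel}.
They also assume that $C$ is the same in both geometries. If a cone with the
observed dip were found to have $J\le0$, one of our hypotheses would have to
fail.

The physical picture is the familiar one of a dome, or of the soil around a
vertical shaft\cite{terzaghi}. The two flanks of a wedge lean on each other,
so their whole thrust crosses the midplane, and friction requires a
comparable vertical stress there. The flanks of a cone can lean on
compressed horizontal rings, which take up the thrust before it reaches the
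axis. We have not derived $C$ or $G$ from the motion of the grains.
Equation~(\ref{main}) states how much ring compression such a derivation
would have to produce.

\end{document}
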